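\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\bf\large A slicing proof of the error bound for atomic norm denoising,\\ with applications to line spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the mean-squared-error (MSE) guarantee of Bhaskar, Tang and Recht for denoising line spectra with the atomic norm. We obtain it in full: in expectation, with leading constant one, for arbitrary frequencies, and at the stated regularization parameter $\sigma\sqrt{n\log n}$. The abstract theorem from which it was originally deduced is false as printed. We prove that theorem, for any atomic set and any centered noise of finite variance, with an additive correction that cannot be omitted. The argument applies Chebyshev's inequality to three values of a concave function. It uses no dual problem, isoperimetry, grid approximation or polynomial inequality.
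\end{abstract}

\section{Introduction}

Many signals are short combinations of elements from a known, possibly infinite, set of atoms $\A\subset\C^n$. Mixtures of sinusoids with unknown frequencies are the standard example. To recover such a signal $x^\star$ from $y=x^\star+w$, Bhaskar, Tang and Recht~\cite{btr} introduced \emph{atomic norm soft thresholding} (AST), which returns the solution $\hat x$ of
\begin{equation}\label{AST}
\operatorname*{minimize}_x\ \tfrac12\norm{x-y}_2^2+\tau\norm{x}_\A .
\end{equation}
Here $\tau>0$, and the atomic norm~\cite{crpw} and its dual are
\[
\norm{x}_\A=\inf\{t>0: x\in t\conv(\A)\},\qquad \norm{z}_\A^*=\sup_{a\in\A}\ip{z}{a},
\]
with $\ip{z}{a}=\operatorname{Re}(a^*z)$. As in~\cite{btr}, we assume that \eqref{AST} has a solution. This is automatic when $\norm{\cdot}_\A$ is a norm.

Their guarantee has an abstract form and a concrete one. Theorem~1 of~\cite{btr} asserts that
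\begin{equation}\label{printed}
\tau\ge\E\norm{w}_\A^*\quad\Longrightarrow\quad \E\norm{\hat x-x^\star}_2^2\le\tau\norm{x^\star}_\A .
\end{equation}
Theorem~2 of~\cite{btr} gives the corresponding asymptotic rate for sinusoids in Gaussian noise.

The implication \eqref{printed} cannot be proved as it stands, because it fails already for scalar soft thresholding (Section~\ref{sec:examples}). The estimate behind it contains the term $(\norm{w}_\A^*-\tau)\norm{\hat x}_\A$. The first factor has nonpositive mean, but the second is random and correlated with it.

Our proof rests on the observation that the second factor can be replaced by a constant, at a price that does not depend on the dimension. Doing this once repairs \eqref{printed}. Doing it once for each of a few frequency bands proves the line spectral theorem as stated.

\subsection{Outline and summary of results}

\paragraph*{Denoising with general atoms.}
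Write $\sd$ for standard deviation, and measure the noise level by
\[
s=\sup\{\sd(g(w)) : g:\C^n\to\R \text{ convex and $1$-Lipschitz}\}.
\]
This is finite whenever $\E\norm{w}_2^2$ is. The Gaussian Poincar\'e inequality~\cite[Theorem 3.20]{blm} says that a $1$-Lipschitz function of a standard real Gaussian vector has variance at most one. Thus $s\le\sigma$ for real or circular complex white Gaussian noise of variance $\sigma^2$, whatever the value of $n$. In Section~\ref{sec:abstract} we prove the following.

\begin{theorem}\label{thm:abstract}
Let $y=x^\star+w$, where $\norm{x^\star}_\A<\infty$, $\E w=0$ and $\E\norm{w}_2^2<\infty$. Suppose $\A$ is a union of nonempty sets $\A_1,\dots,\A_N$, and $\tau\ge\E\norm{w}_{\A_j}^*$ for each $j$. Then the solution of \eqref{AST} satisfies
\[
\sqrt{\E\norm{\hat x-x^\star}_2^2}\ \le\ \sqrt{\tau\norm{x^\star}_\A}+13Ns .
\]
\end{theorem}

The case $N=1$ is the corrected form of \eqref{printed}. It has the same condition on $\tau$ and the same leading constant, and its additive term is necessary up to a numerical factor.

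\paragraph*{Denoising sinusoids.}
For line spectra the atoms are
\begin{equation}\label{atoms}
a_{f,\phi}=\bigl(e^{i2\pi(mf+\phi)}\bigr)_{m=0}^{n-1},\qquad f,\phi\in[0,1].
\end{equation}
In Section~\ref{sec:lines} we split them into $O(\log^{3/2}n)$ bands and obtain a finite-sample version of Theorem~2 of~\cite{btr}.

\begin{theorem}\label{thm:lines}
Let $n\ge55$ and $x_m^\star=\sum_{l=1}^k c_l^\star e^{i2\pi mf_l^\star}$ for $0\le m<n$, with arbitrary frequencies and complex amplitudes. Let $w$ be real or circular complex white Gaussian noise of variance $\sigma^2$. Then AST with $\tau=\sigma\sqrt{n\log n}$ satisfies, for an absolute constant $C$,
\[
\sqrt{\frac1n\E\norm{\hat x-x^\star}_2^2}\ \le\ \Biggl(\sigma\sqrt{\frac{\log n}{n}}\sum_{l=1}^k|c_l^\star|\Biggr)^{1/2}+C\sigma\sqrt{\frac{\log^3n}{n}} .
\]
In particular, for fixed $\sigma$ and fixed amplitudes that are not all zero,
\begin{equation}\label{rate}
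\frac1n\E\norm{\hat x-x^\star}_2^2\le(1+o(1))\,\sigma\sqrt{\frac{\log n}{n}}\sum_{l=1}^k|c_l^\star|\qquad(n\to\infty).
\end{equation}
\end{theorem}

All parameters in \eqref{rate} may also vary with $n$, as long as $\sigma n^{-1/2}\log^{5/2}n=o(\sum_l|c_l^\star|)$.

\section{Abstract Denoising by Slicing}\label{sec:abstract}

Let $e=\hat x-x^\star$. The only property of AST that we use is the standard inequality
\begin{equation}\label{basic}
\norm{e}_2^2\le\ip{w}{e}+\tau\norm{x^\star}_\A-\tau\norm{\hat x}_\A ,
\end{equation}
whose derivation is recalled in Appendix~\ref{app:opt}.

Fix $r>0$. For a deterministic, nonempty, closed convex set $Q$ of pairs $(u,t)\in\C^n\times[0,\infty)^N$ with $\norm{u}_2\le r$, define
\[
M(Q)=\max_{(u,t)\in Q}\ \ip{w}{u}-\tau(t_1+\dots+t_N).
\]
Since $\tau>0$, the maximizers form a nonempty compact set. As a function of $w$, the maximum is convex and $r$-Lipschitz, so
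\begin{equation}\label{sd}
\sd(M(Q))\le rs .
\end{equation}
The next lemma says that one coordinate of $t$ can be chosen before the noise is seen.

\begin{lemma}[Slicing]\label{lem:slice}
For each $j$ there is a deterministic nonempty slice $Q'=Q\cap\{t_j=\gamma\}$ with
\[
\E M(Q)\le\E M(Q')+12rs .
\]
\end{lemma}

\begin{proof}
The function $H(z)=M(Q\cap\{t_j=z\})$ is concave on the interval where the slice is nonempty, and its maximum is $M=M(Q)$. Let $Z$ be its least maximizer. Let $\alpha\le\beta$ be lower and upper quartiles of $Z$, so that
\[
P(Z\le\alpha)\ge\tfrac14,\qquad P(\alpha\le Z\le\beta)\ge\tfrac12,\qquad P(Z\ge\beta)\ge\tfrac14,
\]
and put $\gamma=(\alpha+\beta)/2$. One half of $[\alpha,\beta]$ contains $Z$ with probability at least $1/4$. The two cases are mirror images, so suppose it is $[\gamma,\beta]$.

If $Z\in[\gamma,\beta]$, then $\gamma$ lies at least halfway from $\alpha$ to $Z$, and concavity gives $2H(\gamma)\ge M+H(\alpha)$. If $Z\le\alpha$, concavity gives $H(\gamma)\le H(\alpha)$. Hence each of
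\[
X_1=M+H(\alpha)-2H(\gamma),\qquad X_2=H(\gamma)-H(\alpha)
\]
is nonpositive with probability at least $1/4$. By Chebyshev's inequality, such a variable has mean at most twice its standard deviation. By \eqref{sd}, $\sd(X_1)\le4rs$ and $\sd(X_2)\le2rs$. Therefore $\E[M-H(\gamma)]=\E X_1+\E X_2\le12rs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Take any $r>\sqrt{\tau\norm{x^\star}_\A}$. Let $Q$ be the closure of the nonempty convex set
\[
\Bigl\{(u,t)\in\C^n\times[0,\infty)^N:\ \norm{u}_2\le r,\quad x^\star+u\in\textstyle\sum_j t_j\conv(\A_j)\Bigr\},
\]
and let $M=M(Q)$. Applying Lemma~\ref{lem:slice} for $j=1,\dots,N$ in turn leaves a slice $Q'$ on which $t$ is a constant vector. For this slice,
\[
M(Q')\le\sum_j t_j\bigl(\norm{w}_{\A_j}^*-\tau\bigr)-\ip{w}{x^\star}
\]
almost surely. The right side has nonpositive mean, so $\E M\le12Nrs$.

Next we bound the error by $M$. Sorting the atoms of a decomposition of $x^\star+u$ among the sets $\A_j$ shows that $M\ge\ip{w}{u}-\tau\norm{x^\star+u}_\A$ whenever $\norm{u}_2\le r$. If $\norm{e}_2>r$, choose $u=\lambda e$ with $\lambda=r/\norm{e}_2$. Convexity of $\norm{\cdot}_\A$ and \eqref{basic} give
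\[
M\ge\lambda\bigl(\ip{w}{e}+\tau\norm{x^\star}_\A-\tau\norm{\hat x}_\A\bigr)-\tau\norm{x^\star}_\A\ge r\norm{e}_2-r^2 .
\]
Thus in all cases
\[
\norm{e}_2\le r+\frac{\max(M,0)}{r}\le r+12Ns+\frac{|M-\E M|}{r}.
\]
Taking $L^2$ norms and using \eqref{sd}, we get $(\E\norm{e}_2^2)^{1/2}\le r+(12N+1)s$. Now let $r$ decrease to $\sqrt{\tau\norm{x^\star}_\A}$.
\end{proof}

\subsection{Necessity of the Additive Term}\label{sec:examples}

\noindent\emph{Example: Scalar Soft Thresholding.} Take $n=1$, $\A=\{\pm1\}$, real noise and $x^\star>0$. When $w>\tau$ we have $\hat x=y-\tau$, so
\[
\E|\hat x-x^\star|^2\ge\E\max(w-\tau,0)^2 .
\]
For $w\sim\mathcal N(0,\sigma^2)$ and $\tau=\E|w|$, the right side is a fixed positive multiple of $\sigma^2=s^2$. The bound $\tau x^\star$ in \eqref{printed} tends to zero with $x^\star$. So \eqref{printed} is false, and a correction of order $s$ is needed in Theorem~\ref{thm:abstract}.

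\medskip
\noindent\emph{Example: Bounded Noise.} Let $\norm{\cdot}_\A$ be a norm and $\E w=0$. The conclusion of \eqref{printed} holds for every $x^\star$ if and only if $\norm{w}_\A^*\le\tau$ almost surely. Under that condition, \eqref{basic} gives $\norm{e}_2^2\le\tau\norm{x^\star}_\A-\ip{w}{x^\star}$, as in Proposition~1 of~\cite{btr}, and we take expectations. Conversely, at $x^\star=0$ the conclusion forces $\hat x=0$ almost surely. But if $\ip{w}{a}>\tau$ for an atom $a$, then a small positive multiple of $a$ does better than $0$ in \eqref{AST}. This also explains why \eqref{rate} must exclude the zero signal.

\section{Application to Line Spectra}\label{sec:lines}

For an interval $J\subset[0,1]$ of length $|J|$, let $\A_J$ consist of the atoms \eqref{atoms} with $f\in J$. Maximizing over the phase gives
\[
\norm{w}_{\A_J}^*=\sigma\sqrt n\,\sup_{f\in J}|W(f)|,\qquad W(f)=\frac1{\sigma\sqrt n}\sum_{m=0}^{n-1}w_me^{-i2\pi mf}.
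\]
Put $L=\log n$. To apply Theorem~\ref{thm:abstract} with $\tau=\sigma\sqrt{nL}$, we need to cover $[0,1]$ by a few intervals on which $\E\sup_J|W|\le\sqrt L$.

\begin{lemma}[Noise in a Band]\label{lem:band}
Let $p\ge1$. If $\E|W(f)|^{2p}\le\mu$ and $\E|W'(f)|^{2p}\le(6n)^{2p}\mu$ for all $f\in J$, then
\[
\Bigl(\E\sup_J|W|\Bigr)^{2p}\le\mu\,(1+12pn|J|).
\]
\end{lemma}

\begin{proof}
Fix $f_0\in J$. By the fundamental theorem of calculus,
\[
\sup_J|W|^{2p}\le|W(f_0)|^{2p}+2p\int_J|W|^{2p-1}|W'|\,df .
\]
By H\"older's inequality the integrand has mean at most $6n\mu$. Take expectations and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
We treat complex noise, the model of the noise calculation in~\cite{btr}. Appendix~\ref{app:real} gives the changes for real noise. Both $W(f)$ and $W'(f)$ are circular Gaussian, with
\begin{equation}\label{var}
\E|W(f)|^2=1,\qquad\E|W'(f)|^2=\frac{4\pi^2}{n}\sum_{m=0}^{n-1}m^2\le18n^2 .
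\end{equation}
The squared modulus of a circular Gaussian is exponentially distributed, so Lemma~\ref{lem:band} applies with $p=L$ and $\mu=\Gamma(L+1)$. Stirling's formula gives $\Gamma(L+1)\le3\sqrt L\,L^L/n$. Hence, for $n\ge55$ and $|J|\le L^{-3/2}/200$,
\begin{equation}\label{stirling}
\Gamma(L+1)\,(1+12Ln|J|)\le L^L\Bigl(\frac{3\sqrt L}{n}+36L^{3/2}|J|\Bigr)\le\frac{L^L}{3},
\end{equation}
and so $\E\sup_J|W|\le\sqrt L$. Cut $[0,1]$ into $N=\lceil200L^{3/2}\rceil$ equal intervals and apply Theorem~\ref{thm:abstract}, with $s\le\sigma$ and $\norm{x^\star}_\A\le\sum_l|c_l^\star|$. Dividing by $\sqrt n$ gives the finite-sample bound, and \eqref{rate} follows by squaring.
\end{proof}

\section{Related Work}

The estimator and both target statements are due to Bhaskar, Tang and Recht~\cite{btr}. They characterize the solution through the dual norm. They then bound $\E\norm{w}_\A^*$ using Bernstein's polynomial inequality, an oversampled grid and a maximal inequality for chi-squared variables. That calculation leads to
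\[
\tau=\sigma\Bigl(1+\frac1{\log n}\Bigr)\sqrt{n\log n+n\log(4\pi\log n)},
\]
which exceeds the value in their Theorem~2. Later accounts~\cite{tbr,chi} take $\tau=\eta\sigma\sqrt{n\log n}$ with $\eta>1$ and give bounds that hold with high probability. The hypothesis of Theorem~\ref{thm:abstract} is preserved when $\tau$ increases, so it applies to these choices too. For separated frequencies a faster rate is proved in~\cite{tbr}. For Gaussian noise, bounds in terms of the subdifferential at $x^\star$ appear in~\cite{oh}.

The closest result we know to Theorem~\ref{thm:abstract} is that of Bellec and Tsybakov~\cite{bt}. For white Gaussian noise, they use Lipschitz continuity of the estimator and Gaussian isoperimetry to turn a bound on the median error into a bound in expectation. Kwapie\'n~\cite{kw} deduced from Ehrhard's inequality that the median of a convex function of a Gaussian vector is at most its mean. For symmetric $\A$ and $\tau\ge\E\norm{w}_\A^*$, these two results and Proposition~1 of~\cite{btr} yield
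\[
\E\norm{e}_2\le\sqrt{2\tau\norm{x^\star}_\A}+\sigma/\sqrt{2\pi}.
\]
This has a smaller additive constant than ours and a larger leading one. Lemma~\ref{lem:slice} replaces both geometric inequalities by a variance bound. It therefore applies to non-Gaussian noise, and it does not need the event $\norm{w}_\A^*\le\tau$ to be likely.

Several of our ingredients are borrowed. Chatterjee~\cite{ch} analyzed least squares through a concave function defined by a localized supremum, and Bellec~\cite{be} extended this to penalized estimators. The step that bounds $\norm{e}_2$ by $M$ is a version of the rescaling argument in~\cite[Section 2]{be}. Their functions are strongly concave in the Euclidean radius. We fix the radius and vary the atomic weights, and the quartiles make up for the lack of curvature. The principle that pointwise control of a random concave function gives uniform control is classical~\cite{po}. Lemma~\ref{lem:band} is the Sobolev-type inequality familiar from Gallagher's proof of the large sieve~\cite{ga}, applied to a high power of $W$. Tuning below the maximum of the noise has a precedent for the Lasso, where the logarithm of the dictionary size can be replaced by the logarithm of its ratio to the sparsity~\cite{blt}.

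\section{Conclusion and Future Work}

Once the weight on each group of atoms is deterministic, the error bound for AST reduces to linearity of expectation. Slicing makes the weights deterministic at a cost of order $s$ per group. Two questions remain.

\paragraph{Constants.} We chose constants for brevity, and the remainder in Theorem~\ref{thm:lines} is too large to guide practice at moderate $n$. What is the best constant in Lemma~\ref{lem:slice}?

\paragraph{Many Bands.} Slicing one coordinate at a time costs a factor $N$. It would be interesting to know whether an equally short argument gives $\sqrt N$.

\appendix
\section{The Optimality Inequality}\label{app:opt}

For $0<\epsilon<1$, compare the objective \eqref{AST} at $\hat x$ and at $(1-\epsilon)\hat x+\epsilon x^\star$. By convexity of $\norm{\cdot}_\A$,
\[
\tfrac12\norm{e-w}_2^2\le\tfrac12\norm{e-w-\epsilon e}_2^2+\epsilon\tau\bigl(\norm{x^\star}_\A-\norm{\hat x}_\A\bigr).
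\]
Expanding the square, dividing by $\epsilon$ and letting $\epsilon\to0$ gives \eqref{basic}.

\section{Band Estimates for Real Noise}\label{app:real}

For real noise, \eqref{var} and $s\le\sigma$ still hold. It again suffices to cover $[0,1]$ by $O(L^{3/2})$ intervals with $\E\sup_J|W|\le\sqrt L$.

Cover the frequencies within $L/n$ of $\{0,\frac12,1\}$ by $O(L)$ intervals of length at most $1/(4n)$. On each of them, Lemma~\ref{lem:band} with $p=\mu=1$ gives $(\E\sup_J|W|)^2\le4\le L$.

At every other frequency $|\sin2\pi f|\ge4L/n$. Viewing $W(f)$ as a vector in $\R^2$ and summing a geometric series, we find that its variance in any direction has the form
\[
\frac1n\sum_{m=0}^{n-1}\cos^2\bigl(2\pi(mf+\phi)\bigr)\le\frac12+\frac1{2n|\sin2\pi f|}\le\frac12\Bigl(1+\frac1L\Bigr).
\]
By \eqref{var}, the directional variances of $W'(f)$ are at most $(6n)^2/2$.

A centered planar Gaussian with directional variances at most $\kappa/2$ is the image of a unit-variance circular Gaussian under a real linear map of norm at most $\sqrt\kappa$. Its absolute moment of order $2p$ is therefore at most $\kappa^p\,\Gamma(p+1)$. Since $(1+1/L)^L\le3$, Lemma~\ref{lem:band} applies with $p=L$ and $\mu=3\Gamma(L+1)$. By \eqref{stirling}, every interval of these frequencies with length at most $L^{-3/2}/200$ satisfies $\E\sup_J|W|\le\sqrt L$, and $O(L^{3/2})$ such intervals complete the cover.

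\end{document}
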